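\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Hong's problem on graphs of minimum spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connected graphs with $n$ vertices and $m$ edges whose spectral
radius is as small as possible. In 1993 Hong asked whether every such graph
$G$ is almost regular, that is, whether
$$\Delta(G)-\delta(G)\leq 1.$$
We prove that the answer is yes whenever the average degree $2m/n$ exceeds an
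absolute constant. No other relation between $n$ and $m$ is assumed, so for
each $n$ this settles all but $O(n)$ of the possible values of $m$. We also
treat $m\leq 9n/8$. The range in between remains open.

The proof carries the Markov chain of maximal entropy over to a graph which is
rewired at no more than four vertices, and compares the two spectral radii by
an entropy inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All graphs in this paper are finite and simple, unless they are called
multigraphs. For a vertex $a$ of a graph $G$ we write $N(a)$ for its
neighborhood, $N[a]=N(a)\cup\{a\}$ and $\deg(a)=|N(a)|$. The largest and the
smallest degree are $\Delta(G)$ and $\delta(G)$, and $G$ is \emph{almost
regular} if $\Delta(G)-\delta(G)\leq 1$. The \emph{spectral radius}
$\lambda(G)$ is the largest eigenvalue of the adjacency matrix. If $G$ is
connected, then it has a positive eigenvector, the \emph{Perron vector}. We
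reserve $n$ and $m$ for the numbers of vertices and edges, and $d=2m/n$ for the
average degree. A \emph{minimizer} is a connected graph with the smallest
spectral radius among the connected graphs with the same $n$ and $m$.

Graphs of maximal spectral radius with a given number of edges are well
understood, by the work of Brualdi and Hoffman \cite{bh} and Rowlinson
\cite{ro}. Much less is known about the minimum. Collatz and Sinogowitz
\cite{cs} proved that $\lambda(G)\geq d$, with equality exactly for regular
graphs. So if $d\geq 2$ is an integer, then the minimizers are the connected
regular graphs. For the other values of $d$, Hong \cite{ho} posed the following
problem in 1993.

\begin{Prob}[Hong]\label{hong}
Is every minimizer almost regular?
\end{Prob}

For $m=n-1$ the minimizer is the path \cite{cs}, and the case $m=n+1$ was
solved by Simi\'c \cite{si}. Cioab\u{a}, Gupta and Marques \cite{cgm} gave a
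positive answer for several families of pairs $(n,m)$, including pairs with $m$
close to $\binom n2$. Recently Ben-Shimon, Eisner and Hoory \cite{beh} solved
the relaxation in which the entries of the adjacency matrix need not be
integers. Their optimum has two degrees which differ by one. This answers
Problem~\ref{hong} for the special pairs $(n,m)$ for which a connected simple
graph attains that optimum. As far as we know, no other cases have been
settled.

Our main result needs neither an arithmetic condition nor a relation between
$d$ and $n$. Put $d_0=10^{21}$. We have not tried to optimize this constant.

\begin{Th}\label{main}
Every minimizer with average degree at least $d_0$ is almost regular.
\end{Th}

When $d$ is fixed and $n$ is large, one vertex of a wrong degree may change the
spectral radius by as little as $O(1/n)$, and the minimum is not known with
this precision. We therefore do not estimate the minimum. Instead we improve
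any graph which has such a vertex.

Our method has parallels in the work of Csikv\'ari and Lin \cite{cl} on homomorphisms
of trees. They bound homomorphism numbers by the entropy of a Markov chain on
the target graph. In particular they use Parry's chain \cite{pa}, whose entropy
is $\log\lambda(G)$, and they carry a well chosen chain from one tree over to
its subdivisions. They also use local transformations, the KC-transformation
and the LS-switch, which redistribute branches between two vertices. In this
paper we redistribute edges among a few vertices and let the
transition probabilities travel with the edges.

To describe this, think of each edge as having two \emph{ends}. A
\emph{rewiring at} a set $Z$ of vertices detaches some ends from vertices of
$Z$ and attaches them to other vertices of $Z$, in such a way that the result
is a simple graph. It changes neither $n$ nor $m$. Theorem~\ref{main} follows
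from the next statement.

\begin{Th}\label{local}
Let $G$ be a connected graph with average degree $d\geq d_0$ and
$\lambda(G)<d+1$. If $G$ is not almost regular, then some rewiring at a set of
at most four vertices gives a connected graph $G'$ with
$$\lambda(G')<\lambda(G).$$
\end{Th}

The sparsest graphs can be handled by a much easier argument.

\begin{Pro}\label{sparse}
Every minimizer with $m\leq 9n/8$ is almost regular.
\end{Pro}

We do not solve Problem~\ref{hong} for $9/4<d<d_0$. Table~\ref{table} shows the
present state of the problem.

\begin{table}[h]
\begin{tabular}{l|l|l}
range & answer & source\\ \hline
$d$ is an integer & yes & \cite{cs}\\
special families of pairs $(n,m)$ & yes & \cite{beh,cgm,si}\\
$d\leq 9/4$ & yes & Proposition~\ref{sparse}\\
$d\geq d_0$ & yes & Theorem~\ref{main}\\
other pairs with $9/4<d<d_0$ & open &
\end{tabular}
\medskip
\caption{Is every minimizer almost regular?}\label{table}
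\end{table}

The rest of the paper has five sections. Section~\ref{sec:markov} contains the
entropy inequality. In Section~\ref{sec:edge} we rewire at two adjacent
vertices, which tells us about the edge where the Perron vector is steepest. In
Section~\ref{sec:mixing} we introduce a transformation which averages two
vertices. The three results above are proved in Section~\ref{sec:main}, and
Section~\ref{sec:open} lists some questions.

\section{Markov chains and the spectral radius}\label{sec:markov}

\begin{Def}
A \emph{labeling} of a graph gives a positive number to each end of each edge,
so that the two numbers on an edge have product $1$. The label of the end of
$ab$ at $a$ is denoted by $t_{ab}$. The \emph{load} of a vertex $a$ and the
\emph{energy} of a real vector $y$ are
$$\ell(a)=\sum_{b\in N(a)}t_{ab},\qquad
\cE(y)=\sum_{ab\in E}\left(\sqrt{t_{ab}}\,y_a-\sqrt{t_{ba}}\,y_b\right)^2.$$
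\end{Def}

If $G$ is connected and has Perron vector $x$, then $t_{ab}=x_b/x_a$ is its
\emph{Perron labeling}. All its loads are equal to $\lambda(G)$, and the
numbers $t_{ab}/\lambda(G)$ are the transition probabilities of Parry's chain.
\textbf{In a rewiring every end keeps its label.} Thus a rewiring at $Z$ turns
a labeling into a labeling. It preserves the loads outside $Z$ and the total
load of $Z$.

The next lemma is a weighted form of the comparison in \cite{cl} between the
entropy of a chain and the degrees. For us it is essential to keep the error
term.

\begin{Lemma}[Entropy inequality]\label{entropy}
Let $H$ be a connected graph with at least one edge, and let $y$ be its Perron
vector of unit length. For every labeling of $H$ and every number $\lambda>0$,
$$\lambda\log\frac{\lambda(H)}{\lambda}\leq
\sum_{a\in V(H)}(\ell(a)-\lambda)\,y_a^2-\frac12\,\cE(y).$$
\end{Lemma}

\begin{proof}
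Consider the Markov chain $P_{ab}=y_b/(\lambda(H)y_a)$ on $H$, with stationary
distribution $Q_a=y_a^2$. All sums below run over ordered pairs of adjacent
vertices. The numbers $Q_aP_{ab}$ are symmetric in $a,b$ and have sum $1$,
while $\log(t_{ab}y_a/y_b)$ is antisymmetric. Hence
$$\sum Q_aP_{ab}\log\frac{t_{ab}}{P_{ab}}=\log\lambda(H).$$
For $r,s>0$ we have
$$r\log\frac sr\leq 2r\left(\sqrt{\frac sr}-1\right)=s-r-(\sqrt s-\sqrt r)^2.$$
Apply this to $r_{ab}=\lambda Q_aP_{ab}$ and $s_{ab}=Q_at_{ab}$, and sum. We
obtain
$$\lambda\log\frac{\lambda(H)}{\lambda}\leq
\sum_{a\in V(H)}(\ell(a)-\lambda)\,y_a^2
-\sum\left(\sqrt{s_{ab}}-\sqrt{r_{ab}}\right)^2.$$
Since $r_{ab}=r_{ba}$, the two terms of the last sum which belong to one edge
add up to at least $\frac12(\sqrt{s_{ab}}-\sqrt{s_{ba}})^2$.
\end{proof}

\begin{Cor}\label{slack}
If a connected graph $H$ has a labeling in which all loads are at most
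$\lambda$ and some load is smaller than $\lambda$, then $\lambda(H)<\lambda$.
\end{Cor}

\begin{Rem}
Corollary~\ref{slack} is known: it is the graph case of the method of subnormal
labelings of Lu and Man \cite{lm}. The energy term will allow us to tolerate a
few loads above $\lambda$. One could also obtain it by expanding the squares,
which gives $y^TAy=\sum_a\ell(a)y_a^2-\cE(y)$ for the adjacency matrix $A$.
\end{Rem}

\begin{Exa}\label{cubic}
Take a connected cubic multigraph and replace each edge by a path with three
edges. Let $\lambda=(1+\sqrt{13})/2$, so that $1+3/\lambda=\lambda$. The Perron
vector is $1$ at the old vertices and $\lambda/3$ at the new ones. An old
vertex carries three labels $\lambda/3$, and a new vertex carries the labels
$3/\lambda$ and $1$. Every load is $\lambda$, and this is the spectral radius.
\end{Exa}

\section{Transformations along an edge}\label{sec:edge}

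Call a connected graph \emph{stable} if no rewiring at two adjacent vertices
gives a connected graph of smaller spectral radius. Throughout this section $G$
is stable and not regular, $\lambda=\lambda(G)$, $x$ is the Perron vector and
$t$ is the Perron labeling. Let $T$ be the largest label. Then $T>1$ and all
labels lie in $[1/T,T]$.

\begin{Lemma}[Exchange lemma]\label{exchange}
Let $uv$ be an edge with $R=x_u/x_v>1$, and let $a\in N(u)\setminus N[v]$.
\begin{itemize}
\item[(i)] We have $t_{ua}\geq R-1/R$.
\item[(ii)] If $b\in N(v)\setminus N[u]$, then $t_{ua}-t_{vb}$ does not lie in
the open interval $(0,R-1/R)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i) replace $ua$ by $va$, and put $\tau=t_{ua}$. For (ii) replace $ua,vb$
by $va,ub$, and put $\tau=t_{ua}-t_{vb}$. In both cases the new graph is
simple, and it is connected because the edge $uv$ is kept. Suppose that
$0<\tau<R-1/R$.

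Apart from the edge $uv$, the labels at $u$ now have sum $\lambda-1/R-\tau$,
and those at $v$ have sum $\lambda-R+\tau$. Relabel $uv$ by
$t_{uv}=1/R+\tau$ and $t_{vu}=1/t_{uv}$. Since
$$(1/R+\tau)(R-\tau)=1+\tau(R-1/R-\tau)>1,$$
we have $t_{vu}<R-\tau$. So the load of $v$ is below $\lambda$ and all other
loads equal $\lambda$. By Corollary~\ref{slack} this contradicts stability.
\end{proof}

\begin{Lemma}\label{steep}
There is an edge $uv$ with $x_u=Tx_v$ and $\deg(u)>\deg(v)$.
\end{Lemma}

\begin{proof}
Among the edges with $x_u=Tx_v$ choose one for which $x_u$ is maximal. Then all
labels at $u$ are smaller than $T$. Let $A=N(u)\setminus N[v]$ and
$B=N(v)\setminus N[u]$. We have $t_{uv}<t_{vu}$, and $t_{uc}<t_{vc}$ for each
common neighbor $c$. As $u$ and $v$ have the same load, it follows that
$$\sum_{a\in A}t_{ua}>\sum_{b\in B}t_{vb}.$$
If $\deg(u)\leq\deg(v)$, then $|A|\leq|B|$, and so there are $a\in A$ and
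$b\in B$ with $t_{ua}>t_{vb}$. But $t_{ua}-t_{vb}<T-1/T$, contrary to
Lemma~\ref{exchange}(ii).
\end{proof}

\begin{Lemma}\label{Tbound}
If $\lambda\geq 9$, then $T<3\sqrt\lambda$.
\end{Lemma}

\begin{proof}
Let $J=\lfloor\sqrt\lambda/2\rfloor$, $h=J+\frac12$ and $R_0=\lambda/h$. From
$\lambda\geq 9$ we get $h\geq 3/2$, $h>\sqrt\lambda/3$ and $2h^2\leq\lambda$.
Thus $2h\leq R_0<3\sqrt\lambda$.

Suppose that $T\geq R_0$. Choose an edge $uv$ with $x_u\geq R_0x_v$ for which
$x_u$ is maximal, and let $A=N(u)\setminus N[v]$. By this choice and by
Lemma~\ref{exchange}(i),
$$R_0-1/R_0\leq t_{ua}<R_0\qquad\text{for all }a\in A.$$
The entries of $x$ on $N(u)\cap N[v]$ have sum at most
$x_v+\lambda x_v-x_u<\lambda x_v\leq hx_u$. Therefore
$$\sum_{a\in A}t_{ua}>\lambda-h\geq hR_0-\frac{R_0}2=JR_0,$$
which forces $|A|\geq J+1=h+\frac12$. But then
$$\sum_{a\in A}t_{ua}\geq\Bigl(h+\frac12\Bigr)\Bigl(R_0-\frac1{R_0}\Bigr)
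=\lambda+\frac{R_0}2-\frac{h+1/2}{R_0}>\lambda,$$
although the load of $u$ is $\lambda$.
\end{proof}

\section{The mixing transformation}\label{sec:mixing}

\subsection{Mixing two vertices}

A \emph{weight} on a graph is a function $w$ from the ends of its edges to
$[-1,1]$. We write $w(a)$ for the total weight of the ends at the vertex $a$.
Like labels, weights travel with the ends. The following lemma averages two
vertices with respect to several weights at once. The rounding in its proof is
the standard linear algebra argument of Beck and Fiala \cite{bf}.

\begin{Lemma}[Mixing lemma]\label{mixing}
Let $p,q$ be distinct vertices with $|\deg(p)-\deg(q)|\neq 1$, and let
$w_1,\dots,w_r$ be weights. There are a number $\theta\in[1/3,1/2]$ and a
rewiring at $\{p,q\}$ such that, with primes denoting the new values,
$|\deg'(p)-\deg'(q)|\leq 1$ and
\begin{gather*}
\deg'(p)=(1-\theta)\deg(p)+\theta\deg(q),\\
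\bigl|w_i'(p)-(1-\theta)w_i(p)-\theta w_i(q)\bigr|\leq 2r+3
\qquad(1\leq i\leq r).
\end{gather*}
The same relations hold with $p$ and $q$ interchanged.
\end{Lemma}

\begin{proof}
We may assume that $k=\deg(p)-\deg(q)\geq 0$. Let $\theta=1/2$ if $k=0$, and
$\theta=\lfloor k/2\rfloor/k$ if $k\geq 2$. If $pq$ is an edge, we leave it
where it is. We arrange the other ends at $p$ and $q$ in pairs. For each common
neighbor $c$, pair the end of $pc$ at $p$ with the end of $qc$ at $q$. Then
pair each remaining end at $q$ with a remaining end at $p$. This leaves $k$
single ends at $p$.

A \emph{move} either exchanges the two ends of a pair or takes a single end
from $p$ to $q$. Any set of moves gives a simple graph. The move $j$ decreases
$w_i(p)$ by a number $\gamma_{ij}\in[-2,2]$, and
\begin{equation}\label{allmoves}
\Bigl|\sum_j\gamma_{ij}-\bigl(w_i(p)-w_i(q)\bigr)\Bigr|\leq 2,
\end{equation}
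where the error comes from the edge $pq$. Consider the polytope given by
$0\leq\alpha_j\leq 1$ and the $r+1$ equations
$$\sum_j\alpha_j\gamma_{ij}=\theta\sum_j\gamma_{ij}\quad(1\leq i\leq r),
\qquad\sum_{j\ \mathrm{single}}\alpha_j=\theta k.$$
It contains the constant vector $\theta$, so it has a vertex, and a vertex has
at most $r+1$ coordinates strictly between $0$ and $1$. Since $\theta k$ is an
integer, we can round these coordinates to $0$ or $1$ so that the last equation
stays true. Perform the moves whose rounded coordinate is $1$.

The degree of $p$ drops by exactly $\theta k=\lfloor k/2\rfloor$. By
\eqref{allmoves}, the error in $w_i'(p)$ is at most $2(r+1)+2\theta\leq 2r+3$.
The statements for $q$ follow because the totals over $\{p,q\}$ do not change.
\end{proof}

We call this rewiring a \emph{mixing} of $p$ and $q$. It replaces the two
degrees by the floor and the ceiling of their mean, and it changes no other
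degree. It is not available when the two degrees differ by exactly one.

\subsection{Mixing four vertices}

Fix a vertex $g$ and consider a sequence of mixings. At the start only $g$ is
\emph{reached}. When a reached vertex is mixed with another vertex, both are
reached from then on. The \emph{spread} of a set of vertices is the difference
between the largest and the smallest of their degrees.

\begin{Lemma}\label{three}
Let $u,v,g$ be distinct vertices such that $\deg(u)\neq\deg(v)$ and $\{u,v,g\}$
has spread at least $2$. Then at most three mixings inside $\{u,v,g\}$ suffice
to reach all three vertices.
\end{Lemma}

\begin{proof}
This is a statement about three integers, and it is invariant under translating
them, changing their signs, and exchanging $u$ and $v$. So we may assume that
$u,v,g$ have the values $0,b,c$, where $b>0$ and $2c\geq b$.

If $c=1$, then $b=2$. Mix $u$ with $v$, after which all three values are $1$,
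and then mix $g$ with each of them. From now on let $c\geq 2$.

If $|c-b|\neq 1$, mix $g$ with $v$. One of the new values is
$\lceil(b+c)/2\rceil\geq 2$, and that vertex can be mixed with $u$.

If $|c-b|=1$, mix $g$ with $u$. One of the new values $\lfloor c/2\rfloor$,
$\lceil c/2\rceil$ can be mixed with $b$, unless $c$ is even and $|b-c/2|=1$.
This exception occurs only for $(b,c)=(3,4)$, and then we proceed differently:
we mix $0,3$ into $1,2$, next $4,2$ into $3,3$, and finally $3$ with $1$.
\end{proof}

\begin{Cor}\label{four}
Let $u,v,z,g$ be distinct vertices such that $\deg(u)\neq\deg(v)$ and
$\{u,v,z\}$ has spread at least $2$. Then there is a set $Z$ with
$\{u,v,g\}\subseteq Z\subseteq\{u,v,z,g\}$ such that at most four mixings
inside $Z$ suffice to reach every vertex of $Z$.
\end{Cor}

\begin{proof}
If $\{u,v,g\}$ has spread at least $2$, use Lemma~\ref{three}. Otherwise the
degrees of $u$ and $v$ differ by one and $\deg(g)$ equals one of them, say
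$\deg(g)=\deg(v)$. Mix $g$ with $v$. No degree changes, and $u,z,g$ have three
different degrees. Now apply Lemma~\ref{three} to $u,z,g$.
\end{proof}

\section{Minimizers are almost regular}\label{sec:main}

The plan is to mix the two endpoints of the steepest edge with a vertex $g$
whose neighbors are well connected to each other. The new Perron vector is then
nearly constant on the mixed vertices. Since the steepest edge still carries
the labels $T$ and $1/T$, it contributes a large term to the energy. This term
outweighs the errors which the mixings create in the loads.

\subsection{A well connected vertex}

The choice of $g$ rests on the trace computation behind Foster's theorem on
effective resistances \cite{fo}.

\begin{Lemma}\label{good}
Let $G$ be a connected graph with $d\geq 40$ and $\lambda(G)<d+1$, with Perron
vector $x$ and Perron labeling $t$. Let $U$ be a set of three vertices. There
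are a vertex $g\notin U$, a set $S\subseteq N(g)\setminus U$ and vectors
$\varphi_1,\dots,\varphi_s\in[-1,1]^S$, where $s\leq 25$, with the following
properties.
\begin{itemize}
\item[(i)] $|S|\geq d/2$, and $1/2\leq t_{ga}\leq 2$ for all $a\in S$.
\item[(ii)] Let $G_0=G-U-g$. For all $\xi\in\RR^S$ and $F\in\RR^{V(G_0)}$,
\begin{multline*}
\sum_{a\in S}\bigl(\xi_a-\sqrt{x_gx_a}\,F_a\bigr)^2
+\sum_{ab\in E(G_0)}x_ax_b(F_a-F_b)^2\\
\geq\frac12\Bigl(\|\xi\|^2-\sum_{i=1}^s\langle\xi,\varphi_i\rangle^2\Bigr).
\end{multline*}
\end{itemize}
\end{Lemma}

\begin{proof}
Adding up all loads gives
$$\sum_{ab\in E(G)}(t_{ab}+t_{ba}-2)=n\lambda(G)-2m<n.$$
Each term is nonnegative, and it exceeds $1/2$ if $t_{ab}\notin[1/2,2]$. So
there are fewer than $2n$ such edges. Delete them and the vertices of $U$, and
call the remaining graph $K$. The degrees in $K$ have sum greater than
$dn-10n$.

Orient the edges of $K$. For $F\in\RR^{V(K)}$ define $\nabla F\in\RR^{E(K)}$ by
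$\nabla F(ab)=\sqrt{x_ax_b}\,(F_a-F_b)$, where the edge is oriented from $a$ to
$b$. Let $\Pi$ be the orthogonal projection onto the space of all vectors
$\nabla F$. Its trace is the dimension of this space, which is less than $n$.
Let $\tau_a$ be the sum of the diagonal entries of $\Pi$ over the edges at $a$.
This number does not depend on the orientation, and $\sum_a\tau_a<2n$. Hence
$$\sum_{a\in V(K)}\Bigl(\deg_K(a)-\frac d8\,\tau_a\Bigr)
>dn-10n-\frac{dn}4\geq\frac{dn}2.$$
So some vertex $g$ satisfies $\deg_K(g)\geq d/2+d\tau_g/8$. Let $S$ be its
neighborhood in $K$. Then (i) holds. The load of $g$ is at least $|S|/2$, so
$|S|<2d+2$, and therefore $\tau_g<13$.

Orient the edges at $g$ towards $g$ and identify them with $S$. The principal
submatrix of $\Pi$ on $S$ has trace $\tau_g$ and eigenvalues in $[0,1]$. At
most $25$ of them exceed $1/2$. Let $\varphi_1,\dots,\varphi_s$ be orthonormal
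eigenvectors for these. Given $\xi$ and $F$, extend $\xi$ by zero to $E(K)$ and
put $F_g=0$. The left side in (ii) is at least
$$\|\xi-\nabla F\|^2\geq\langle\xi,(I-\Pi)\xi\rangle
\geq\frac12\Bigl(\|\xi\|^2-\sum_{i=1}^s\langle\xi,\varphi_i\rangle^2\Bigr).$$
This proves (ii).
\end{proof}

\subsection{Graphs of large average degree}

\begin{proof}[Proof of Theorem~\ref{local}]
If $G$ is not stable, then there is nothing to prove. So let $G$ be stable, and
let $\lambda,x,t,T$ be as in Section~\ref{sec:edge}. Since
$d\leq\lambda<d+1$, Lemma~\ref{Tbound} gives
\begin{equation}\label{Tsmall}
1<T<4\sqrt d.
\end{equation}
Take the edge $uv$ of Lemma~\ref{steep}. As $G$ is not almost regular, there is
a third vertex $z$ such that $U=\{u,v,z\}$ has spread at least $2$. Let $g$,
$S$, $\varphi_1,\dots,\varphi_s$ and $G_0$ be given by Lemma~\ref{good}.

\medskip
\noindent\textbf{Step 1: the new graph.}
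For $a\in S$, call the edge $ga$ and its end at $g$ \emph{marked}. We use the
following $s+2\leq 27$ weights:
\begin{itemize}
\item the weight which is $(t-1)/(T-1)$ on each end with label $t$;
\item the indicator function of the marked ends;
\item for $1\leq i\leq s$, the weight which is
$\frac12\sqrt{t_{ga}}\,\varphi_i(a)$ on the marked end of $ga$, and $0$ on
unmarked ends.
\end{itemize}
Perform the mixings of Corollary~\ref{four} with these weights. We get a graph
$G'$, which is a rewiring of $G$ at a set $Z$ with
$\{u,v,g\}\subseteq Z\subseteq U\cup\{g\}$. From now on $\ell$ and $\cE$ refer
to $G'$ with the labeling inherited from $G$.

By Lemma~\ref{mixing}, each mixing multiplies the vector of degrees on $Z$ by a
doubly stochastic matrix whose nonzero entries are at least $1/3$. It
multiplies the vector of totals of each weight by the same matrix, up to an
error of at most $2\cdot 27+3=57$ in each entry. Let $M$ be the product of
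these at most four matrices. Then for $p\in Z$ and for each of our weights $w$,
\begin{equation}\label{product}
\deg'(p)=\sum_{q\in Z}M_{pq}\deg(q),\qquad
\Bigl|w'(p)-\sum_{q\in Z}M_{pq}w(q)\Bigr|\leq 228.
\end{equation}
Put $\pi_p=M_{pg}$. These numbers have sum $1$, and $\pi_p\geq 3^{-4}$ because
every $p\in Z$ is reached.

The load of a vertex is its degree plus $T-1$ times its total for the first
weight. All loads in $G$ are $\lambda$, so \eqref{product} gives
\begin{equation}\label{loads}
|\ell(p)-\lambda|\leq 228(T-1)\quad(p\in Z),\qquad
\sum_{p\in Z}(\ell(p)-\lambda)=0.
\end{equation}
Outside $Z$ all loads are still $\lambda$. Let $S_p$ be the set of those
$a\in S$ for which the marked end of $ga$ now lies at $p$. For the other
weights, \eqref{product} gives
\begin{gather}
|S_p|\geq\frac d{162}-228,\label{size}\\
\Bigl|\sum_{a\in S_p}\sqrt{t_{ga}}\,\varphi_i(a)
-\pi_p\sum_{a\in S}\sqrt{t_{ga}}\,\varphi_i(a)\Bigr|\leq 456.\label{balance}
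\end{gather}

\medskip
\noindent\textbf{Step 2: the energy controls the values on $Z$.}
For an arbitrary real vector $y$ on $V(G')$ put
$$\bar y=\sum_{p\in Z}\pi_py_p,\qquad\sigma=\max_{p\in Z}|y_p-\bar y|.$$
Let $\cE_0(y)$ be the part of $\cE(y)$ which comes from the marked edges and
the edges of $G_0$. We claim that
\begin{equation}\label{energy}
\cE_0(y)\geq\frac d{1000}\,\sigma^2.
\end{equation}
Put $F_a=y_a/x_a-\bar y/x_g$ for $a\in V(G_0)$, and
$\xi_a=\sqrt{t_{ga}}\,(y_p-\bar y)$ for $a\in S_p$. An edge $ab$ of $G_0$
contributes $x_ax_b(F_a-F_b)^2$ to the energy. The marked edge from $p$ to
$a\in S_p$ contributes
$$\Bigl(\sqrt{x_a/x_g}\;y_p-\sqrt{x_g/x_a}\;y_a\Bigr)^2
=\bigl(\xi_a-\sqrt{x_gx_a}\,F_a\bigr)^2.$$
Thus $\cE_0(y)$ is the left side in Lemma~\ref{good}(ii). By \eqref{size} and
$t_{ga}\geq 1/2$ we have $\|\xi\|^2\geq(d/324-114)\sigma^2$. Since
$\sum_p\pi_p(y_p-\bar y)=0$, inequality \eqref{balance} gives
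$|\langle\xi,\varphi_i\rangle|\leq 4\cdot 456\,\sigma=1824\,\sigma$. Hence
$$\cE_0(y)\geq\frac12\Bigl(\frac d{324}-114-25\cdot 1824^2\Bigr)\sigma^2,$$
which implies \eqref{energy} because $d\geq 10^{11}$.

\medskip
\noindent\textbf{Step 3: $G'$ is connected.}
Suppose that a component $C$ of $G'$ contains some but not all vertices of $Z$.
Put $y_a=x_a$ on $C\setminus Z$, $y_p=x_g$ on $C\cap Z$, and $y=0$ outside $C$.
Then every term of $\cE_0(y)$ vanishes, but $\sigma>0$. This contradicts
\eqref{energy}. So $Z$ lies in one component. Every other vertex is joined to
$Z$ by a shortest path in $G$, and in $G'$ this path still ends in $Z$.

\medskip
\noindent\textbf{Step 4: the spectral radius drops.}
Now let $y$ be the Perron vector of $G'$ of unit length. The former edge $uv$
joins two vertices $p,q\in Z$, with label $T$ at $p$ and label $1/T$ at $q$.
Put
$$\rho=\bigl|\sqrt T\,y_p-y_q/\sqrt T\bigr|.$$
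This edge is not counted in $\cE_0$, so by \eqref{energy}
\begin{equation}\label{total}
\cE(y)\geq\rho^2+\frac d{1000}\,\sigma^2.
\end{equation}
From $Ty_p-y_q=(T-1)\bar y+T(y_p-\bar y)-(y_q-\bar y)$ we get
\begin{equation}\label{gap}
0<(T-1)\bar y\leq\sqrt T\,\rho+2T\sigma.
\end{equation}
Using \eqref{loads} and then \eqref{gap}, we find
\begin{align*}
\sum_{a\in V(G')}(\ell(a)-\lambda)\,y_a^2
&=\sum_{a\in Z}(\ell(a)-\lambda)(y_a^2-\bar y^2)\\
&\leq 912\,(T-1)\,\sigma\,(2\bar y+\sigma)\\
&\leq 1824\sqrt T\,\rho\,\sigma+4560\,T\sigma^2\\
&\leq\frac{\rho^2}4+3.4\cdot 10^6\,T\sigma^2.
\end{align*}
Together with \eqref{total} and Lemma~\ref{entropy} this yields
$$\lambda\log\frac{\lambda(G')}{\lambda}\leq
-\frac{\rho^2}4-\Bigl(\frac d{2000}-3.4\cdot 10^6\,T\Bigr)\sigma^2.$$
The expression in parentheses is positive by \eqref{Tsmall}, since
$\sqrt d>3\cdot 10^{10}$. By \eqref{gap}, $\rho$ and $\sigma$ are not both
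zero. Hence $\lambda(G')<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a minimizer with $d\geq d_0$. Among the connected graphs with the
same $n$ and $m$, let $H$ have the smallest sum of squared degrees. Then $H$ is
almost regular. Indeed, if $\deg(p)\geq\deg(q)+2$, then $N(p)\setminus N[q]$
has at least two elements. One of them, say $a$, is not on a fixed shortest
$p$--$q$ path. Replacing $pa$ by $qa$ keeps the graph connected and decreases
the sum.

It follows that $\lambda(G)\leq\lambda(H)\leq\Delta(H)<d+1$. So
Theorem~\ref{local} applies, and $G$ must be almost regular.
\end{proof}

\begin{Rem}
The vertex $z$ may be arbitrarily far from the edge $uv$, and its only role is
to make the mixings possible. In an almost regular graph with two different
degrees, $g$ reaches only vertices of its own degree. It therefore never
reaches both endpoints of the edge in Lemma~\ref{steep}.
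\end{Rem}

\subsection{Very sparse graphs}

An \emph{internal path} is a path, possibly closed, whose end vertices have
degree at least $3$ and whose inner vertices have degree $2$. Hoffman and Smith
\cite{hs} proved that subdividing an edge of an internal path of a connected
graph does not increase the spectral radius.

\begin{proof}[Proof of Proposition~\ref{sparse}]
For $m\leq n$ the minimizer is a path or a cycle \cite{cs}. So let
$k=m-n\geq 1$. Then $n\geq 8k$. Example~\ref{cubic}, applied to a cubic
multigraph on $2k$ vertices, gives a connected graph with $8k$ vertices and
$9k$ edges. After $n-8k$ further subdivisions we see that a minimizer $G$
satisfies
$$\lambda(G)\leq\frac{1+\sqrt{13}}2<\frac4{\sqrt3}=\sqrt3+\frac1{\sqrt3}.$$

The graph $G$ has no leaf. Otherwise we delete the leaf, which decreases the
spectral radius, and subdivide an edge of a cycle. This edge lies on an
internal path because $m>n$, so we would get a better graph.

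Let $T$ be the largest Perron label of $G$. The vertex which carries it has a
second label, and so $T+1/T\leq\lambda(G)$. Hence $T<\sqrt3$ and every label
exceeds $1/\sqrt3$. Therefore $\Delta(G)<\sqrt3\,\lambda(G)<4$, and all degrees
are $2$ or $3$.
\end{proof}

\section{Open problems}\label{sec:open}

The main question is the part of Hong's problem which is left.

\begin{Prob}
Is every minimizer with $9/4<d<d_0$ almost regular?
\end{Prob}

We expect a positive answer. More careful rounding would lower $d_0$, but our
argument needs many marked edges at each mixed vertex. The smallest degrees
probably require another idea.

It would also be interesting to know whether a local improvement is always
possible in that range.

\begin{Prob}
Is there a constant $c$ such that every connected graph which is not almost
regular has a connected rewiring at a set of at most $c$ vertices with smaller
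spectral radius?
\end{Prob}

Finally, Theorem~\ref{main} determines the degree sequence of a minimizer, but
not the graph.

\begin{Prob}
For $d\geq d_0$, describe the minimizers among the almost regular graphs. Can
one of them be found in time polynomial in $n$?
\end{Prob}

\end{document}
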